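# Area law for the nonlinear response of metal clusters in hydrodynamic time-dependent density functional theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hydrodynamic calculations on jellium spheres of up to 300 atoms suggested that the hyperpolarizability γ grows in proportion to the number of electrons $N$. We prove that, in the same theory, the nonlinear response of a large cluster is instead governed by its surface area. For every smooth convex shape, every order $m\ge3$ and all frequencies below the excitation threshold, the response is the product of one planar coefficient and a classical surface integral, with an error $O(N^{1/3})$. For alkali spheres this gives $\gamma=CN^{2/3}+O(N^{1/3})$. We also prove that the static coefficient $C$ is nonzero for almost every electron density and surface width in a specified range.

## I Introduction

The description of electrons as a fluid goes back to Madelung [1] and Bloch [2], and now rests on time-dependent density functional theory [3]. Its variables are the density ρ and a velocity potential $S$. Since it needs no orbitals, it is well suited to large metal clusters.

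Banerjee and Harbola [4] developed a variation-perturbation method in these variables. They applied it to sodium spheres, using a given ground-state density and the von Weizsäcker and local exchange-correlation functionals. For $N\le300$ they found $\gamma\propto N$, and they expected this trend to continue. Their nonlinear calculation could not be carried to larger sizes.

The large-size limit of the *linear* response is well understood. The first correction to classical electrostatics is fixed by the centroid of the charge induced at a planar surface [5,6]. For hard-wall hydrodynamics, Schnitzer et al. [7] derived this correction by formal matched asymptotics. Ammari et al. [8] have recently proved error bounds for it.

Less is known about the *nonlinear* response. Surface sources for second-harmonic generation were introduced by Rudnick and Stern [9] and studied in hydrodynamic [10] and density functional [11] theories of a plane surface. Mathematical work on particles takes these sources as given [12]. Third-order size effects have been calculated for independent electrons in a spherical well [13]. A classical confinement model gives a surface term that is non-analytic in the field [14]. Hydrodynamics with electron spill-out [15] has been applied numerically to second-order [16] and third-order processes. In particular, Takeuchi and Yabana [17] found the third-harmonic current of nanospheres to be concentrated at the surface.

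The idea of a surface nonlinearity is therefore old. To our knowledge, however, the size, shape and frequency dependence of the hyperpolarizabilities has not been derived from the nonlinear hydrodynamic equations with a controlled error.

We give this derivation in section II, at all orders and with spill-out, using the boundary-layer method [18]. In section III we verify its hypotheses for the functional and density profile of Ref. [4], and show that the exponent is $2/3$ rather than $1$.

## II Perturbation theory for large clusters

### A. Perturbation equations

We use atomic units. Let Ω be a smooth bounded convex body with surface Γ and outward normal $\boldsymbol\nu$. The cluster occupies $R\Omega$. Outside it, and near its surface, we write
$$\mathbf r=R\mathbf y+x\boldsymbol\nu(\mathbf y),\qquad \mathbf y\in\Gamma .$$
At depths greater than a small fraction of $R$, the signed distance $x$ is continued as $R$ times a fixed smooth negative function of $\mathbf r/R$. The letters $c$ and $C$ in estimates denote positive constants independent of $R$.

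As in Refs. [4,15], the ground-state density is an input, and the static potential is the one that makes it stationary. We take $\rho_0=f(x)$ with bulk value $n$. Thus $N=n|\Omega|R^3+O(R^2)$, and the plasma frequency is $\omega_p=\sqrt{4\pi n}$. The energy functional is
$$\frac\lambda8\int\frac{|\nabla\rho|^2}{\rho}+\int e(\rho)+\frac12\int\rho\,V[\rho],\qquad\lambda>0, \tag{1}$$
where $V[\cdot]$ denotes the Coulomb potential of a charge distribution. We make three assumptions.

* **(P)** $f$ is smooth and positive. As $x\to-\infty$, $f-n$ and its derivatives decay exponentially. All derivatives of $\ln f$ are bounded. As $x\to\infty$, $(\ln f)'\to-2\kappa<0$ and $(\ln f)''\to0$.
* **(E)** $e$ is smooth for $\rho>0$, and $\rho^je^{(j+1)}(\rho)\to0$ as $\rho\to0$ for every $j\ge1$.
* **(S)** For some $0<\theta\le1$,
$$\inf_x\Big[2\theta\sqrt{\pi\lambda f}+\frac{\theta^2\lambda}{4}\frac{(\sqrt f)''}{\sqrt f}+fe''(f)\Big]>0. \tag{2}$$

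For convex $e$, condition (S) follows from (P) on taking θ small. It is checked for the nonconvex local-density functional in section III.

Put $\rho=\rho_0(1+\eta)$ and define
$$A=-\rho_0^{-1}\nabla\cdot\rho_0\nabla,\qquad H=\tfrac\lambda4A+\rho_0e''(\rho_0).$$
With velocity $\nabla S$, the continuity and Euler equations are
$$\rho_0\partial_t\eta+\nabla\cdot(\rho_0\nabla S)=-\nabla\cdot\mathbf F,\qquad \partial_tS+H\eta+V[\rho_0\eta]=-G-v_{app}+\mu(t). \tag{3}$$
All the nonlinearity is contained in $\mathbf F=\rho_0\eta\nabla S$ and
$$G=\tfrac12|\nabla S|^2+\tfrac\lambda4A[\ln(1+\eta)-\eta]-\tfrac\lambda8|\nabla\ln(1+\eta)|^2+e'(\rho)-e'(\rho_0)-\rho_0e''(\rho_0)\eta .$$

Apply the potential $v_{app}=-\sum_{j=1}^m\epsilon_j\,\mathbf d_j\cdot\mathbf r\,e^{-i\omega_jt}$, with unit vectors $\mathbf d_j$ and real frequencies $\omega_j$. For a nonempty set $I\subset\{1,\dots,m\}$ let $\omega_I=\sum_{j\in I}\omega_j$. A subscript $I$ on a field denotes the coefficient of $e^{-i\omega_It}\prod_{j\in I}\epsilon_j$ in its perturbation series. Each pair $(\eta_I,S_I)$ solves
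$$-i\omega\rho_0\eta+\nabla\cdot(\rho_0\nabla S)=s,\qquad -i\omega S+H\eta+V[\rho_0\eta]=g+\text{const},\qquad\int\rho_0\eta=0, \tag{4}$$
with $\omega=\omega_I$. For $I=\{j\}$ the sources are $s=0$ and $g=\mathbf d_j\cdot\mathbf r$. Otherwise they are $s=-\nabla\cdot\mathbf F_I$ and $g=-G_I$, which involve only proper subsets of $I$.

For $I=\{1,\dots,m\}$, the response along a unit vector $\mathbf d_0$ is
$$\chi^{(m)}=\int(\mathbf d_0\cdot\mathbf r)\rho_0\eta_I .$$
In particular, $\chi^{(3)}$ is γ in the Taylor convention.

Let $(\eta_0,S_0)$ be the first-order solution for the direction $\mathbf d_0$ and the frequency $\omega_0=-\omega_I$. Replace $\mathbf d_0\cdot\mathbf r$ by the left side of its Euler equation and use the symmetry of $H$ and $V$. This gives
$$\chi^{(m)}=i\omega_I\!\int\rho_0(\eta_IS_0+\eta_0S_I)-\int\rho_0\eta_0G_I .$$
The two continuity equations reduce this, for $m\ge2$, to
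$$\chi^{(m)}=-\int\big(\rho_0\eta_0G_I+\nabla S_0\cdot\mathbf F_I\big). \tag{5}$$
For $m=3$, only first- and second-order solutions occur in Eq. (5). The $(2n+1)$ rule therefore also covers third-harmonic and field-induced second-harmonic generation, which were excluded in Ref. [4]. Such reciprocity formulas are familiar in Kohn–Sham theory [19].

### B. Stability and the frequency range

For neutral η define the stiffness and inertia
$$K=\int\rho_0\eta\,(H\eta+V[\rho_0\eta]),\qquad M=\int\rho_0\eta\,A^{-1}\eta .$$
For a planar surface put $Q'=f\eta$ with $Q(\pm\infty)=0$, and define
$$K_{pl}=\int(f\eta H\eta+4\pi Q^2)\,dx,\qquad M_{pl}=\int Q^2f^{-1}dx .$$

**Lemma 1.** *For large $R$, $K\ge c\int\rho_0(\eta^2+|\nabla\eta|^2)$ and $K\ge cM$. The same inequalities hold for the planar forms.*

*Proof.* For any test function φ, the Coulomb term $D=\int\rho_0\eta V[\rho_0\eta]$ satisfies
$$D\ge2\int\rho_0\eta\phi-\frac1{4\pi}\int|\nabla\phi|^2 .$$
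Choose $\phi=h\eta$ with $h=\theta\sqrt{\pi\lambda\rho_0}$. Since $\int|\nabla(h\eta)|^2=\int(h^2|\nabla\eta|^2-h\Delta h\,\eta^2)$,
$$K\ge\frac\lambda4(1-\theta^2)\int\rho_0|\nabla\eta|^2+\int\rho_0\eta^2\Big[2h+\frac{\theta^2\lambda}4\frac{\Delta\sqrt{\rho_0}}{\sqrt{\rho_0}}+\rho_0e''\Big].$$
The bracket differs from that in Eq. (2) by $O(1/R)$, so $K\ge c\int\rho_0\eta^2$. As $\rho_0e''$ is bounded, $K$ also controls the gradient term and $D$.

Next take any $S$ with zero mean over $R\Omega$. Extend its restriction to $R\Omega$ to a compactly supported function $\tilde S$. By scaling, this can be done with $\int|\nabla\tilde S|^2\le C\int_{R\Omega}|\nabla S|^2$.

The difference $S-\tilde S$ vanishes in $R\Omega$. Hardy's inequality along each outward normal, with the exponentially decaying weight $f$, gives
$$\int\rho_0(S-\tilde S)^2\le C\int\rho_0|\nabla S|^2 .$$
Therefore
$$\Big|\int\rho_0\eta S\Big|^2\le C\Big(D+\int\rho_0\eta^2\Big)\int\rho_0|\nabla S|^2,$$
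and this is $M\le CK$. The same decomposition shows that $\|A^{-1}\|\le CR^2$ on functions of zero $\rho_0$-weighted mean.

In the planar case the multiplier argument is unchanged. The bound on $M_{pl}$ follows from Hardy's inequality $\int_0^\infty Q^2/f\le C\int_0^\infty Q'^2/f$. ∎

We also need classical electrostatics on Γ. The Neumann–Poincaré operator $\mathcal N$ is defined by the interior normal derivative
$$\partial_\nu V[\sigma]=4\pi(\tfrac12-\mathcal N)\sigma$$
of the potential of a surface density σ. It is compact and gains one derivative. On densities of zero mean its spectrum lies in $(-\frac12,\frac12)$ [20,21].

We can therefore fix $\omega_*>0$ such that, for large $R$,
$$K\ge\omega_*^2M,\qquad K_{pl}\ge\omega_*^2M_{pl},\qquad \omega_*^2\le\omega_p^2(\tfrac12-\max\operatorname{spec}\mathcal N),\qquad\omega_*\le\tfrac12\sqrt\lambda\,\kappa^2 .$$
These conditions place $\omega_*$ below the lowest mode of the cluster, of the planar surface and of the classical body, and below the ionization threshold. In particular, $\omega_*\le\omega_p/\sqrt2$.

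The relative perturbation η can grow in the vacuum [15], at the rate
$$\delta(\omega)=\kappa-\big(\kappa^2-2|\omega|/\sqrt\lambda\big)^{1/2}<\kappa .$$
Write $\|\phi\|_{k,\delta}=\max_{|\alpha|\le k}\sup e^{-\delta\max(x,0)}|\partial^\alpha\phi|$.

**Lemma 2.** *Let $|\omega|<\omega_*$, $\delta(\omega)<\delta<\kappa$ and $\int s=0$. Then Eq. (4) has a unique finite-energy solution with $\int\rho_0S=0$. For a fixed power $l$ it satisfies*
$$\|\eta\|_{k,\delta}+\|S\|_{k,\delta}\le C_kR^l\big(\|s/\rho_0\|_{k,\delta}+\|g\|_{k,\delta}\big).$$

*Proof.* Normalize the sources to have norm one. Substituting $S=-A^{-1}(i\omega\eta+s/\rho_0)$ leaves an equation with the coercive form $K-\omega^2M$.

The Lax–Milgram theorem gives a unique solution whose weighted $H^1$ norm is bounded by a power of $R$. The potential $V[\rho_0\eta]$ and the constant in Eq. (4) are then bounded by powers of $R$. By local elliptic estimates, so are η and $S$ on any region $x\le x_1$ with $x_1$ fixed.

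In the tail put $\xi_\pm=\eta\pm2iS/\sqrt\lambda$. Equation (4) becomes
$$A\xi_\pm=\pm\frac{2\omega}{\sqrt\lambda}\xi_\pm-\frac4\lambda\rho_0e''\eta+O(R^le^{\delta x}).$$
Choose $b$ with $2|\omega|/\sqrt\lambda<b<2\kappa\delta-\delta^2$. For $x_1$ and $R$ large, Kato's inequality for $|\xi|=(|\xi_+|^2+|\xi_-|^2)^{1/2}$ and direct differentiation give, on $x>x_1$,
$$(A-b)|\xi|\le CR^le^{\delta x},\qquad (A-b)e^{\delta x}\ge ce^{\delta x}.$$
The form $A-b$ is positive on functions supported in $x>x_1$, because $\Delta\sqrt{\rho_0}/\sqrt{\rho_0}$ is close there to $\kappa^2>b$.

Test the difference of the two inequalities with the positive part of $|\xi|-C'R^le^{\delta x}$. This function has finite energy since $\delta<\kappa$. For large $C'$ it vanishes at $x=x_1$, and the test shows that it vanishes throughout the tail. Local elliptic estimates then give the bounds on derivatives. ∎

### C. The planar surface

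Let $\mathcal L_\delta$ be the class of smooth functions of $x$ which, together with all their derivatives, decay exponentially as $x\to-\infty$ and are $O(e^{\delta'x})$ as $x\to\infty$ for every $\delta'>\delta$. We omit the index when it is clear.

Let a planar surface carry an electron excess $\sigma(t)$ per unit area. Put $Q=\int_{-\infty}^xf\eta$, so that $Q(\infty)=\sigma$. The bulk moves with velocity $\dot\sigma/n$. In terms of the velocity $u=\partial_xS$, the equations of motion are
$$f(1+\eta)u=\partial_t(\sigma-Q),\qquad\partial_tu+\partial_x(H\eta+G)=4\pi Q+\ddot\sigma/n. \tag{6}$$
At each order they take the form
$$fu=-i\omega(\sigma-Q)-F,\qquad-i\omega u+(H\eta)'-4\pi Q+\omega^2\sigma/n=g'. \tag{7}$$

**Lemma 3.** *Let $|\omega|<\omega_*$ and $\delta(\omega)\le\delta<\kappa$. For any number σ and any $F/f,\ g\in\mathcal L_\delta$, Eq. (7) has a unique solution with $\eta\in\mathcal L_\delta$ and $u+i\omega\sigma/n\in\mathcal L_\delta$. Its bounds are controlled by those of the data.*

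*Proof.* Write $Q=\sigma(1-f/n)+\hat Q$. Then $u=-i\omega\sigma/n+(i\omega\hat Q-F)/f$, and
$$-\big(H(\hat Q'/f)\big)'+4\pi\hat Q-\frac{\omega^2\hat Q}f=\frac{i\omega F}f-g'-\frac\sigma n\Big[\big(H(f'/f)\big)'+4\pi(n-f)\Big].$$
The right side belongs to $\mathcal L_\delta$. The left side has the coercive form $K_{pl}-\omega^2M_{pl}$, so there is a unique finite-energy solution.

As $x\to-\infty$, the coefficients approach constants exponentially. The limiting Fourier symbol is strictly positive, as one sees by testing coercivity on wave packets deep in the metal. Its fundamental solution therefore decays exponentially. After a cutoff to $x<0$, the function $\hat Q$ solves the constant-coefficient equation with an exponentially decaying right side. Hence it decays exponentially too.

As $x\to\infty$, Hardy's inequality shows that $S=\int u$ has finite weighted norm, while the Coulomb potential grows at most linearly. The comparison argument of Lemma 2 then gives the stated growth. ∎

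Now take $\sigma(t)=\sum_j\epsilon_je^{-i\omega_jt}$ with $\sum_j|\omega_j|<\omega_*$, and mark planar quantities by a bar. Set
$$\delta_I=\delta\Big(\sum_{j\in I}|\omega_j|\Big).$$
Since δ is convex and vanishes at zero, $\delta_J+\delta_{J'}\le\delta_{J\cup J'}$ for disjoint sets. Lemma 3 therefore determines all the $\bar\eta_I\in\mathcal L_{\delta_I}$ recursively. For $|I|\ge2$ it is applied with $\sigma=0$, $F=\bar F_I$ and $g=\bar G_I(-\infty)-\bar G_I$.

For $|I|\ge2$ we thus have $\int f\bar\eta_I\,dx=0$ and $\bar u_I(-\infty)=0$. The constant $\bar G_I(-\infty)$ vanishes unless $|I|=2$.

The material coefficient in our result is the nonlinear dipole moment of the planar surface,
$$p(\omega_1,\dots,\omega_m)=\int xf\bar\eta_I\,dx=-\int\bar Q_I\,dx,\qquad I=\{1,\dots,m\},\quad m\ge2. \tag{8}$$

We need one identity. Put $\omega=\omega_I$, let the index $0$ denote the linear solution with unit charge at frequency $-\omega$, and set $Z=1-\bar Q_0$. By Eq. (7),
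$$f\bar u_0=i\omega Z,\qquad-\omega^2Z/f+(H\bar\eta_0)'+4\pi Z=4\pi-\omega^2/n,$$
$$\bar G_I'=-\omega^2\bar Q_I/f-(H\bar\eta_I)'+4\pi\bar Q_I-i\omega\bar F_I/f .$$
Multiply the last equation by $Z$, integrate, and move $H$ onto $\bar\eta_0$. The result is
$$\int\Big(f\bar\eta_0\big[\bar G_I-\bar G_I(-\infty)\big]+\bar u_0\bar F_I\Big)dx=-\Big(4\pi-\frac{\omega^2}n\Big)p. \tag{9}$$

### D. The area law

For $j=0,\dots,m$, let $\sigma_j$ be the surface density induced on the classical Drude body. It solves
$$4\pi\big(\tfrac12-\omega_j^2/\omega_p^2-\mathcal N\big)\sigma_j=\mathbf d_j\cdot\boldsymbol\nu . \tag{10}$$
The corresponding bulk velocity is $\mathbf b_j=-i\omega_j\nabla\psi_j$, where $\psi_j$ is harmonic in Ω and $n\partial_\nu\psi_j=\sigma_j$.

**Theorem 1.** *Assume (P), (E) and (S). Let $\sum_{j=1}^m|\omega_j|<\omega_*$ and $\omega=\sum_{j=1}^m\omega_j$. For every $m\ge3$,*
$$\boxed{\;\chi^{(m)}=4\pi R^2\Big(1-\frac{\omega^2}{\omega_p^2}\Big)\,p(\omega_1,\dots,\omega_m)\int_\Gamma\sigma_0\sigma_1\cdots\sigma_m\;+\;O(R).\;} \tag{11}$$
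*For $m=2$ the same formula holds with the additional term*
$$-R^2\int_\Gamma\big(\sigma_0\,\mathbf b_1\cdot\mathbf b_2+\sigma_1\,\mathbf b_0^\parallel\cdot\mathbf b_2^\parallel+\sigma_2\,\mathbf b_0^\parallel\cdot\mathbf b_1^\parallel\big),$$
*where $\parallel$ denotes the tangential part.*

The coefficient $p$ does not depend on the shape or on the polarizations. The additional term for $m=2$ represents the bulk and tangential currents known from second-harmonic theory [9,10]. No such term survives at higher order.

The proof uses only the bounds in the assumptions and the margin below $\omega_*$. The error is therefore uniform over profiles that obey the assumptions uniformly, and such profiles may vary with $R$.

### E. Boundary-layer solution of the linear equations

We use two classes of $R$-dependent functions, with all bounds uniform in $R$.

* A *slow* function, of class $\mathcal S$, has the form $h(\mathbf r/R)$. Here $h$ is supported in a fixed ball and all its derivatives are bounded.
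* A *layer* function, of class $\mathcal L$, is a smooth function of $(\mathbf y,x)$ that belongs to $\mathcal L_\delta$ together with all its $\mathbf y$-derivatives. It is cut off at a depth of order $R$, which causes only exponentially small errors.

Polynomial growth in the vacuum is allowed in $\mathcal L$. The product of a slow function and a layer function is a layer function. On layer functions, $\nabla$ equals $\boldsymbol\nu\partial_x$ up to a term in $R^{-1}\mathcal L$. By Taylor's theorem, a slow function that vanishes in $R\Omega$ lies in $R^{-k}\mathcal L$ for every $k$.

We consider solutions and sources of the forms
$$\mathcal X:\quad\eta=\eta^L+R^{-1}\eta^B,\qquad S=S^L+RS^B,$$
$$\mathcal Y:\quad s=\rho_0(s^L+R^{-1}s^B),\qquad g=g^L+Rg^B,\qquad\textstyle\int s=0 .$$
The superscripts $L$ and $B$ denote layer and slow functions respectively.

**Lemma 4.** *Put $\sigma(\mathbf y)=\int f\eta^Ldx$. Let $U$ be the potential inside Ω of the volume density $n\eta^B$ and the surface density σ, extended to a slow function. Then*
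$$V[\rho_0\eta]=RU-4\pi\int_{-\infty}^x(x-x')(f\eta^L)(\mathbf y,x')\,dx'+\mathcal S+R^{-1}\mathcal L .$$

*Proof.* Write $f\eta^L$ as a superposition of sheets on the parallel surfaces $x=x'$. Using $f(x)=-\int f'(x')1_{x<x'}dx'$, write $R^{-1}f\eta^B$ as a superposition of solid bodies bounded by these surfaces. A smooth cutoff to $|x'|\le cR$ makes an exponentially small error.

Each sheet or body has a potential $RU^-_{x'}(\mathbf r/R)$ inside and $RU^+_{x'}(\mathbf r/R)$ outside. Both are smooth up to the surface [21]. They depend smoothly on the surface, as is seen by mapping it to Γ. After extending $U^-_{x'}$ smoothly, the total potential is
$$R\int U^-_{x'}\,dx'+R\int_{x'<x}(U^+_{x'}-U^-_{x'})\,dx' .$$

Moving each surface to Γ changes $U^-_{x'}$ by a relative amount $O(x'/R)$. The first term is therefore $RU+\mathcal S+R^{-1}\mathcal L$.

For a sheet, $U^+-U^-$ vanishes on the surface and its normal derivative there is $-4\pi f\eta^L$. For a solid body, both the difference and its normal derivative vanish. Taylor's theorem gives the stated integral, with a remainder $O((x-x')^2/R)$ times a weight that decays exponentially in $|x'|$. After integration this remainder lies in $R^{-1}\mathcal L$. ∎

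**Lemma 5.** *Let $|\omega|<\omega_*$ and $\delta(\omega)\le\delta<\kappa$. For each source in $\mathcal Y$ there is a neutral pair in $\mathcal X$ that solves Eq. (4) up to a residual in $R^{-1}\mathcal Y$. The construction is linear in $(s^L,s^B,g^L,g^B)$.*

*Proof.* Put $\beta(\mathbf y)=\int fs^Ldx$. The condition $\int s=0$ gives $n\int_\Omega s^B+\int_\Gamma\beta=O(1/R)$. We make this sum exactly zero by moving an $O(1/R)$ multiple of $f'$ into the residual.

*The bulk.* We first solve
$$-i\omega\eta^B+\Delta S^B=s^B,\qquad-i\omega S^B+U=g^B+\text{const}\quad\text{in }\Omega,$$
$$-i\omega\sigma-n\partial_\nu S^B=\beta\quad\text{on }\Gamma,\qquad n\int_\Omega\eta^B+\int_\Gamma\sigma=0. \tag{12}$$
Taking the Laplacian of the second equation gives
$$\eta^B=\frac{\Delta g^B+i\omega s^B}{\omega^2-\omega_p^2}.$$
Choose a constant $\sigma_*$ that satisfies the last condition in Eq. (12). With $\sigma=\sigma_*$, the first and third equations form a compatible Neumann problem. Call its solution $S_*$.

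Now put $S^B=S_*-i\omega\psi$ and $\sigma=\sigma_*+n\partial_\nu\psi$, with ψ harmonic. The defect in the second equation is harmonic, so it suffices to make its normal derivative vanish. This is Eq. (10) for $\sigma-\sigma_*$, with a smooth right side of zero mean. It has a smooth solution because $|\omega|<\omega_*$. Extend $\eta^B$ and $S^B$ to slow functions.

*The layer.* At each $\mathbf y$ write $fs^L=-F'-\beta f'/n$. By the definition of β, this is possible with $F\in f\mathcal L$. Solve Eq. (7) with the data $\sigma(\mathbf y)$, $F$ and $g^L$. Let $\eta^L$ be its density, and put
$$S^L=\int_{-\infty}^x(u+i\omega\sigma/n)\,dx' .$$
By linearity, the $\mathbf y$-derivatives obey the bounds of Lemma 3. Equations (7) and (12) give
$$-i\omega f\eta^L+\big(f(\partial_xS^L+\partial_\nu S^B)\big)'=fs^L,$$
$$-i\omega S^L+H\eta^L-4\pi\int_{-\infty}^x(x-x')f\eta^L\,dx'=g^L ,$$
where $H$ is the planar operator.

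*The residual.* These equations and Eq. (12) cancel all the leading terms of Eq. (4). The terms that remain are:

* curvature terms and tangential derivatives of layer functions;
* the $O(x/R)$ variation of $\nabla S^B$ across the layer;
* the term $R^{-1}H\eta^B$;
* the remainder in Lemma 4;
* the defects of the extended bulk equations, which vanish in $R\Omega$.

Each has the form and size required for $R^{-1}\mathcal Y$.

Finally, $\int\rho_0\eta=O(R)$ by Eq. (12). Adding an $O(1/R)$ multiple of $f'/f$ to η restores exact neutrality. The residual of the continuity equation then has zero integral. ∎

Repeating Lemma 5 reduces the residual to $R^{-k}\mathcal Y$ for any $k$. It changes the first approximation only by an element of $R^{-1}\mathcal X$.

### F. Proof of the area law

Let $\sigma_I=\prod_{j\in I}\sigma_j$, and put $\mathbf b_I=0$ for $|I|\ge2$. We construct approximate solutions with residuals in $R^{-k}\mathcal Y$, and show by induction that
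$$\eta_I=\sigma_I\bar\eta_I+R^{-1}\mathcal L+R^{-2}\mathcal S,$$
$$\nabla S_I=\mathbf b_I+\boldsymbol\nu\,\sigma_I\big[\bar u_I-\bar u_I(-\infty)\big]+R^{-1}(\mathcal L+\mathcal S), \tag{13}$$
with growth rate $\delta_I$.

At first order, the source has $g^B=\mathbf d_j\cdot\mathbf r/R$ in Ω. Equation (12) reduces to Eq. (10), and Eq. (13) follows. The same holds for the index $0$.

Let $|I|\ge2$, and insert Eq. (13) for the proper subsets of $I$ into $\mathbf F$ and $G$. On Γ we have $\mathbf b_j\cdot\boldsymbol\nu=\sigma_j\bar u_j(-\infty)$, so the normal velocities combine into the planar ones. We find
$$\mathbf F_I=\boldsymbol\nu\,\sigma_I\bar F_I+f\sum_{j\in I}\sigma_{I\setminus j}\,\bar\eta_{I\setminus j}\,\mathbf b_j^\parallel+\rho_0\big(R^{-1}\mathcal L+R^{-2}\mathcal S\big),$$
$$G_I=\sigma_I\big[\bar G_I-\bar G_I(-\infty)\big]+B_I+R^{-1}(\mathcal L+\mathcal S). \tag{14}$$
Here $B_I=\mathbf b_i\cdot\mathbf b_j$ if $I=\{i,j\}$, and $B_I=0$ otherwise.

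The tangential flux has a divergence of order $1/R$. The slow term $B_I$ contributes only $O(1/R)$ to $g^B$. Thus $\beta$, $s^B$ and $g^B$ are all $O(1/R)$, and so is the solution of Eq. (12). The leading layer problem is $\sigma_I$ times the planar one. This proves Eq. (13) for $I$.

We next compare with the exact solutions. The approximations are $O(R)$ in the norms of Lemma 2. The sources at each order are polynomials, with bounded coefficients, in the lower-order fields and their first two derivatives.

Apply Lemma 2 inductively with growth rates $\delta_I+|I|\varepsilon$, for small $\varepsilon>0$. The exact and approximate solutions then differ by $O(R^{l'-k})$, apart from irrelevant constants in $S$. The power $l'$ does not depend on $k$. For large $k$ we may therefore use Eqs. (13) and (14) in Eq. (5). All the integrals converge, since each growth rate is less than κ.

A layer term of order $R^{-1}$ contributes $O(R)$. Every slow term in the integrand of Eq. (5) carries a factor $R^{-2}$ or smaller, so it also contributes $O(R)$. By Eq. (9), the leading normal terms give
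$$R^2\Big(4\pi-\frac{\omega^2}{n}\Big)\,p\int_\Gamma\sigma_0\sigma_I .$$
The remaining leading terms are
$$-R^2\int_\Gamma\Big[\sigma_0B_I+\sum_{j\in I}\sigma_{I\setminus j}\,\mathbf b_0^\parallel\cdot\mathbf b_j^\parallel\int f\bar\eta_{I\setminus j}\,dx\Big].$$
For $m\ge3$ they vanish, because $B_I=0$ and $\bar\eta_{I\setminus j}$ carries no charge. For $m=2$ they give the additional term in the theorem. ∎

## III Application to alkali metal clusters

We now take the response functional of Ref. [4]. It has $\lambda=1$, and $e$ is the sum of Dirac exchange and Gunnarsson–Lundqvist correlation [22]. We also take the profile used there [23],
$$f(x)=n\,(1+e^{x/a})^{-q},\qquad n=\frac3{4\pi r_s^3}.$$
For a sphere, our smoothing of $x$ changes this density only in the deep interior, and by an exponentially small amount. Conditions (P) and (E) hold, with $\kappa=q/2a$.

**Theorem 2.** *Suppose that*
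$$r_s\le4,\qquad1\le q\le2,\qquad\tfrac23\le a\,(4/r_s)^{3/4}\le4. \tag{15}$$
*For a sphere, with parallel polarizations and $\sum_{j=1}^3|\omega_j|<\omega_*$,*
$$\gamma=\frac{81\,r_s^2}{80\pi^2}\;\frac{(1-\omega^2/\omega_p^2)\,p(\omega_1,\omega_2,\omega_3)}{\prod_{j=0}^3(1-\omega_j^2/\omega_{Mie}^2)}\;N^{2/3}+O(N^{1/3}), \tag{16}$$
*where $\omega_{Mie}=\omega_p/\sqrt3$. For each $q$, the static coefficient $p(0,0,0)$ is nonzero for almost every $(r_s,a)$ in this range.*

For sodium, $r_s=4$, the range includes all widths from $2/3$ to $4$ bohr. The estimate $\gamma(0)=O(N^{2/3})$ also holds if $a$ and $q$ are re-optimized within the range for each $N$.

### A. Stability and size dependence

In terms of the local Wigner–Seitz radius $r$,
$$-\rho e''(\rho)=\frac1{3r}\Big(\frac9{4\pi^2}\Big)^{1/3}+\frac{0.0111\times11.4}{r+11.4}\le\frac{0.331}{r}.$$
Divide Eq. (2) by $\omega_p$ and hold $a\,r_s^{-3/4}$ fixed. The first two terms are then independent of $r_s$, while the bound on the third scales as $r_s^{1/2}$. It therefore suffices to check $r_s=4$.

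Take $\theta=1$, and put $t=(1+e^{-x/a})^{-1}$ and $\varphi=f/n=(1-t)^q$. The bracket in Eq. (2) is at least
$$0.216\,\varphi^{1/2}-0.083\,\varphi^{1/3}+T,\qquad T=\frac{qt\,[(q+2)t-2]}{16a^2}.$$
There are three cases.

1. Suppose $T<0$. Then $\varphi\ge\frac14$ and $z=qt\le1$. The first two terms exceed $0.111\varphi^{1/2}$. Since $\varphi\ge1-z$ and $z\sqrt{1-z}\le0.385$,
$$-T\le\frac{z(1-z)}{8a^2}\le\frac{0.385}{8a^2}\varphi^{1/2}<0.109\,\varphi^{1/2}.$$
2. Suppose $T\ge0$ and $\varphi^{1/6}\ge0.39$. The first two terms already have a positive lower bound.
3. Suppose $\varphi^{1/6}<0.39$. Then $t>0.94$ and $T>0.003$. The sum of the first two terms is never below $-0.002$.

Thus (S) holds. On the unit sphere $\mathcal N\cos\vartheta=\frac16\cos\vartheta$, so
$$\sigma_j=\frac{3}{4\pi}\,\frac{\cos\vartheta}{1-\omega_j^2/\omega_{Mie}^2}.$$
Equation (16) now follows from Eq. (11), using $\int_\Gamma\cos^4\vartheta=4\pi/5$ and $R=r_sN^{1/3}+O(1)$.

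### B. The static coefficient

We show that $p(0,0,0)$ is analytic in the parameters and has a nonzero limit for a sharp edge at high density.

*Analyticity.* Put $\ell=(4\pi n)^{-1/4}$ and $\hat a=a/\ell$. The set of $(r_s,\hat a)$ on which (S) holds is open. In the variable $x/a$ the profile $\varphi$ is fixed, and the coefficients of Eq. (7) depend analytically on the parameters. Lemma 3 and a Neumann series show that $p$ is real analytic on this set.

For $e=0$, condition (S) holds uniformly on every compact interval of $\hat a>0$. Moreover,
$$\sup_{\rho\le n}|\rho^je^{(j+1)}(\rho)|=O(n^{1/3})=o(\omega_p).$$
Hence (S) holds on any such interval when $n$ is large. The connected component containing the range (15) therefore contains a sequence with $n\to\infty$ and $\hat a\to0$.

*The limit.* Measure $x$ in units of $\ell$, σ in units of $n\ell$, and the induced Coulomb potential $v$ in units of $\omega_p$. With $1+\eta=(1+w)^2$, the static form of Eq. (6) is
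$$(\varphi w')'=2\varphi(1+w)\Big[v+\frac{e'(\rho)-e'(f)}{\omega_p}\Big],\qquad v''=-\varphi(2w+w^2). \tag{17}$$
Here $w,v\to0$ as $x\to-\infty$, and $v'(\infty)=-\sigma$. The dipole moment per unit area is $P(\sigma)=\lim_{x\to\infty}(v+\sigma x)$, and $n^2\ell\,p=P'''(0)$.

Consider Eq. (17) order by order in σ. For $0\le x\le x'$ we have $\varphi(x')\le\varphi(x)e^{-(x'-x)/2\hat a}$. Integrate both equations once from $+\infty$, and use the supremum norm with weight $e^{-jx}$ at order $j$. The integrals are $O(\hat a)$ times the norms of the unknowns and of the lower-order terms.

For small $\hat a$, the solution on $x>0$ is thus bounded in terms of its values at $x=0$. It imposes the conditions
$$w'(0)=O(\hat a),\qquad v'(0)=-\sigma+O(\hat a),\qquad P=v(0)+O(\hat a).$$

On $x<0$, write the equations as a first-order system for $(w,\varphi w',v,v')$ in $H^1(-\infty,0)$. Both $\varphi-1$ and $\varphi^{-1}-1$ tend to zero in $L^2$, and the coefficients involving $e$ tend to zero uniformly. At each order the system is therefore a small operator perturbation of the one with $\varphi=1$ and $e=0$.

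In terms of $\zeta=w+iv$, the limiting problem is
$$\zeta''+2i\zeta=-\tfrac i4\big(3\zeta^2+2|\zeta|^2-\zeta^{*2}\big),\qquad\zeta'(0)=-i\sigma,\qquad\zeta(-\infty)=0. \tag{18}$$
Its linear part is invertible, since the only decaying mode $e^{(1-i)x}$ has nonzero slope at the origin. As $H^1$ is an algebra, the Taylor coefficients of $P$ converge, by induction, to those of $\operatorname{Im}\zeta(0)$.

*Evaluation.* Expand $\zeta=\sigma\zeta_1+\sigma^2\zeta_2+\sigma^3\zeta_3+\cdots$. Substitution in Eq. (18) gives
$$\zeta_1=\frac{1-i}2e^{(1-i)x},\qquad\zeta_2=\frac{\zeta_1^2}8-\frac{1+2i}{20}|\zeta_1|^2+\frac{\zeta_1^{*2}}{40}+\frac{i-1}5\zeta_1 .$$
Multiplying the third-order equation by $\zeta_1$ and integrating over $x<0$, we obtain
$$\zeta_3(0)=-\frac12\int\Big[(3\zeta_1^2+|\zeta_1|^2)\zeta_2+(\zeta_1^2-|\zeta_1|^2)\zeta_2^*\Big]dx .$$
The integrals are elementary:
$$\int\zeta_1^2\zeta_2=\frac{31+49i}{3840},\qquad\int|\zeta_1|^2\zeta_2=\frac{-3+6i}{320},\qquad\int\zeta_1^2\zeta_2^*=-\frac{123+37i}{6400}.$$
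They give
$$w(0)=\frac\sigma2-\frac{\sigma^2}{40}-\frac{\sigma^3}{400}+\cdots,\qquad v(0)=-\frac\sigma2+\frac{\sigma^2}{10}-\frac{7\sigma^3}{200}+\cdots .$$
As an independent check, these series satisfy the exact first integral $v(2w+w^2)=-\sigma^2/2$ at $x=0$.

Thus
$$n^2\ell\,p(0,0,0)\longrightarrow-\frac{21}{100}.$$
The analytic function $p(0,0,0)$ is not identically zero on the connected component, so its zeros have measure zero. This completes the proof of Theorem 2. ∎

The same Neumann series shows that $p$ is continuous in the frequencies. Wherever the static coefficient is nonzero, the exponent $2/3$ is therefore also exact at small frequencies. This includes degenerate four-wave mixing, the Kerr effect and third-harmonic generation.

## Concluding remarks

We have derived the large-size limit of every nonlinear polarizability in the hydrodynamic theory with spill-out. From third order onward, a single one-dimensional coefficient determines the leading response of all smooth convex clusters of a given material. Shape and polarization enter only through classical surface charges.

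For the alkali model of Ref. [4], in the range (15), $\gamma/N$ tends to zero. The proportionality to $N$ reported there can therefore describe only a finite range of sizes.

The results concern perturbation coefficients about a prescribed ground-state density, at real frequencies below $\omega_*$. Self-consistent ground states and absorbing frequencies have not been treated. We have not evaluated $p$ for a particular sodium profile, nor located the null set on which its static value might vanish. The expansion (16) and the bound $\gamma=O(N^{2/3})$ hold without that exception.
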